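\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage{hyperref}
\usepackage{ytableau}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand\Par{\operatorname{Par}}
\newcommand\MMSVT{\operatorname{MMSVT}}
\newcommand\MRPP{\operatorname{MRPP}}
\newcommand\SVRPP{\operatorname{SVRPP}}
\newcommand\Res{\operatorname{Res}}
\newcommand\row{\operatorname{row}}
\newcommand\col{\operatorname{col}}
\newcommand\wt{\operatorname{wt}}
\newcommand\vr{\bm{r}}
\newcommand\vs{\bm{s}}
\newcommand\vx{\bm{x}}
\newcommand\va{\bm{\alpha}}
\newcommand\vb{\bm{\beta}}
\newcommand\lm{{\lambda/\mu}}
\newcommand\lmc{{\lambda'/\mu'}}

\title[One determinant for Grothendieck polynomials and their duals]
{One determinant for refined canonical stable Grothendieck polynomials and their duals}
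\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hwang, Jang, Kim, Song, and Song obtained tableau models for the refined
canonical stable Grothendieck polynomials and their duals from four
Jacobi--Trudi-like formulas for flagged skew shapes, each proved by its own
induction. We derive all four from one determinant, which a telescoping sum
expands into tableaux column by column. The argument also establishes one of
the formulas under a weaker hypothesis, which those authors proposed on the
basis of computer experiments.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The purpose of this paper is to give a short proof of the main results of
Hwang, Jang, Kim, Song, and Song \cite{HJKSS2} on the refined canonical stable
Grothendieck polynomials $G_\lambda(\vx;\va,\vb)$ and their duals
$g_\lambda(\vx;\va,\vb)$.

Buch \cite{Buch} expressed stable Grothendieck polynomials as sums over
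set-valued tableaux, and Lam and Pylyavskyy \cite{LP} expressed their duals as
sums over reverse plane partitions. Yeliussizov \cite{Yel} deformed both
families by two parameters. Chan and Pflueger \cite{CP} refined the first
family by a sequence of parameters, and Galashin, Grinberg, and Liu \cite{GGL}
did so for the second. Determinants for tableaux whose rows or columns obey
bounds, called flags, were given by Wachs \cite{Wachs} for Schur functions, by
Matsumura \cite{Mat} for set-valued tableaux, and by Kim \cite{Kim} for reverse
plane partitions. The following polynomials, introduced in \cite{HJKSS1},
contain the deformations just mentioned. Our notation is explained in
Section~\ref{sec:prelim}.

\begin{defn}
For $\lambda\in\Par_n$ and $\vx_n=(x_1,\dots,x_n)$, set
\begin{align}
G_\lambda(\vx_n;\va,\vb)&=
\frac{\det\left(x_j^{\lambda_i+n-i}\,
\dfrac{\prod_{d=1}^{i-1}(1-\beta_dx_j)}{\prod_{d=1}^{\lambda_i}(1-\alpha_dx_j)}
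\right)_{i,j=1}^n}{\prod_{i<j}(x_i-x_j)},\label{eq:defG}\\
g_\lambda(\vx_n;\va,\vb)&=
\frac{\det\left(h_{\lambda_i+n-i}[x_j-A_{\lambda_i-1}+B_{i-1}]\right)_{i,j=1}^n}
{\prod_{i<j}(x_i-x_j)}.\label{eq:defg}
\end{align}
Their limits as $n\to\infty$ are $G_\lambda(\vx;\va,\vb)$ and
$g_\lambda(\vx;\va,\vb)$.
\end{defn}

The first main result of \cite{HJKSS2} describes these polynomials by marked
multiset-valued tableaux and marked reverse plane partitions, which are defined
in Sections~\ref{sec:G} and~\ref{sec:g}.

\begin{thm}[{\cite[Theorem~1.3]{HJKSS2}}]\label{thm:comb}
Every partition $\lambda$ satisfies
\[
G_\lambda(\vx;\va,\vb)=\sum_{T\in\MMSVT(\lambda)}\wt(T),\qquad
g_\lambda(\vx;\va,\vb)=\sum_{T\in\MRPP(\lambda)}\wt(T).
\]
\end{thm}

The second evaluates the same sums on skew shapes with flags. For sequences
$\vr=(r_1,\dots,r_n)$ and $\vs=(s_1,\dots,s_n)$ of positive integers, consider
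the condition
\begin{equation}\label{eq:flag}
r_i\le r_{i+1}\quad\text{and}\quad s_i\le s_{i+1}
\qquad\text{whenever }\mu_i<\lambda_{i+1},
\end{equation}
and the weaker condition
\begin{equation}\label{eq:weak}
\begin{aligned}
r_i-\mu_i&\le r_{i+1}-\mu_{i+1}+1,\\
s_i-\lambda_i&\le s_{i+1}-\lambda_{i+1}+1
\end{aligned}
\qquad\text{whenever }\mu_i<\lambda_{i+1}.
\end{equation}

\begin{thm}\label{thm:main}
Let $\lambda,\mu\in\Par_n$ with $\mu\subseteq\lambda$, and write
$m_{ij}=\lambda_i-\mu_j-i+j$. If \eqref{eq:flag} holds, then
\begin{align}
G^{\row(\vr,\vs)}_{\lm}&=C\det\left(h_{m_{ij}}
[X_{[r_j,s_i]}\ominus(A_{\lambda_i}-A_{\mu_j}-B_{i-1}+B_j)]\right)_{i,j=1}^n,
\label{eq:Grow}\\
G^{\col(\vr,\vs)}_{\lmc}&=D\det\left(e_{m_{ij}}
[X_{[r_j,s_i]}\ominus(A_{i-1}-A_j-B_{\lambda_i}+B_{\mu_j})]\right)_{i,j=1}^n,
\label{eq:Gcol}\\
g^{\row(\vr,\vs)}_{\lm}&=\det\left(h_{m_{ij}}
[X_{[r_j,s_i]}-A_{\lambda_i-1}+A_{\mu_j}+B_{i-1}-B_{j-1}]\right)_{i,j=1}^n,
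\label{eq:grow}\\
g^{\col(\vr,\vs)}_{\lmc}&=\det\left(e_{m_{ij}}
[X_{[r_j,s_i]}-A_{i-1}+A_{j-1}+B_{\lambda_i-1}-B_{\mu_j}]\right)_{i,j=1}^n,
\label{eq:gcol}
\end{align}
where
\[
C=\prod_{i=1}^n\prod_{l=r_i}^{s_i}(1-\beta_ix_l),\qquad
D=\prod_{i=1}^n\prod_{l=r_i}^{s_i}(1-\alpha_ix_l)^{-1}.
\]
Moreover, \eqref{eq:Gcol} holds under \eqref{eq:weak}.
\end{thm}

The first assertion is \cite[Theorem~1.4]{HJKSS2}. The second strengthens
\cite[Theorem~3.8]{HJKSS2}, which assumes \eqref{eq:weak} without the term $+1$
in its first line. The possibility of adding this term is raised at the end of
\cite[Section~3.2]{HJKSS2}.

The proof in \cite{HJKSS2} shows, for each of the four formulas, that its two
sides obey the same recurrences and initial conditions. This takes more than
twenty lemmas, and the dual formulas need auxiliary shapes and several
auxiliary kinds of marked tableaux. We instead expand one determinant
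(Theorem~\ref{thm:master}). Its entries are residues of products of linear
forms, and the expansion consists in applying one relation among linear forms,
\eqref{eq:key}, to each letter in each cell. The four formulas result from the
substitutions in the following table, in which $l$ is a letter, $c$ a column,
and $i$ a row.

\begin{center}
\begin{tabular}{|c|cc|cc|cc|}
\hline
formula & $u_l$ & $v_l$ & $a_c$ & $b_i$ & $p_c$ & $q_i$\\ \hline
\eqref{eq:Grow} & $x_l$ & $0$ & $0$ & $0$ & $\alpha_c$ & $\beta_i$\\
\eqref{eq:Gcol} & $0$ & $-x_l$ & $0$ & $0$ & $-\beta_c$ & $-\alpha_i$\\
\eqref{eq:grow} & $x_l$ & $0$ & $\alpha_c$ & $\beta_i$ & $0$ & $0$\\
\eqref{eq:gcol} & $0$ & $-x_l$ & $-\beta_c$ & $-\alpha_i$ & $0$ & $0$\\ \hline
\end{tabular}
\end{center}

No result of \cite{HJKSS1} or \cite{HJKSS2} is used, but several ingredients
have earlier sources. The reduction to diagonal blocks appears in
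\cite{HJKSS2}. Filling the columns from right to left, each from the top, is
the order used for the dual polynomials in \cite{Kim,HJKSS2}. Subtracting
adjacent rows of a determinant to impose inequalities between them is a
classical device; compare \cite{Wachs,Joh}. Integral formulas for these
polynomials were found by Iwao, Motegi, and Scrimshaw \cite{IMS}. The
set-valued reverse plane partitions that index our expansion are due to Guo,
Kang, and Liu \cite{GKL}, whose weight is a special case of ours. Adilzhan and
Yeliussizov \cite{AY1,AY2} have proved ribbon determinant formulas by path
methods, and \cite{AY2} also treats $G_\lm$ and $g_\lm$ together. Those papers
work with other tableau models, namely super tableaux and trio tableaux.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:master} contains the
determinant and its expansion. In Sections~\ref{sec:G} and~\ref{sec:g} we
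specialize it to obtain Theorem~\ref{thm:main}, and in Section~\ref{sec:bialt}
we deduce Theorem~\ref{thm:comb}.

\section{Preliminaries}\label{sec:prelim}

We write $\Par_n$ for the set of partitions with at most $n$ parts and
$\lambda'$ for the transpose of $\lambda$. The skew shape $\lm$ consists of the
cells $(i,c)$ with $\mu_i<c\le\lambda_i$, drawn in matrix coordinates. Empty
sums are $0$ and empty products are $1$. The symbol $\chi(\cdot)$ is $1$ on
true statements and $0$ on false ones. Put
\[
X_{[r,s]}=\sum_{l=r}^sx_l,\qquad A_k=\sum_{d=1}^k\alpha_d,\qquad
B_k=\sum_{d=1}^k\beta_d.
\]
For a formal difference of alphabets $Y=y_1+\dots+y_r-z_1-\dots-z_s$, define
$h_k[Y]$ and $e_k[Y]$ for all integers $k$ by
\[
\sum_kh_k[Y]t^k=\frac{\prod_d(1-z_dt)}{\prod_d(1-y_dt)},\qquad
\sum_ke_k[Y]t^k=\frac{\prod_d(1+y_dt)}{\prod_d(1+z_dt)}.
\]
If $\overline Y$ arises from $Y$ by negating the value of every variable, then
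\begin{equation}\label{eq:he}
h_k[-\overline Y]=e_k[Y].
\end{equation}
Following \cite{HJKSS1}, let $h_m[Y\ominus Z]=\sum_{k\ge0}h_{m+k}[Y]h_k[Z]$,
and likewise for $e_m$.

Let $u_d,v_d,a_d,b_d,p_d,q_d$ $(d\ge1)$ be indeterminates, of which only
finitely many occur in any formula, and put $a_0=0$. Let
$R=\mathbb Z[u,v,a,b][[p,q]]$. We use rational functions $F(w)$ whose
denominators are products of \emph{inner} factors $w-z$, with
$z\in\{u_d,v_d,a_d,b_d\}$, and \emph{outer} factors $1-zw$, with
$z\in\{p_d,q_d\}$. We expand
\[
\frac1{w-z}=\sum_{k\ge0}z^kw^{-k-1},\qquad
\frac1{1-zw}=\sum_{k\ge0}z^kw^k,
\]
and write $\Res F\in R$ for the coefficient of $w^{-1}$ in $F$. The degree of
$F$ is that of its numerator minus that of its denominator. Three rules are
immediate from the expansions.
\begin{itemize}
\item[(R1)] If the denominator has no inner factor, then $\Res F=0$.
\item[(R2)] If it has no outer factor and $\deg F\le-2$, then $\Res F=0$.
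\item[(R3)] If it has no outer factor and $\deg F\le-1$, then
$\Res\bigl(F/(1-q_iw)\bigr)=q_i^{-1}F(q_i^{-1})$.
\end{itemize}

\section{Flagged set-valued reverse plane partitions}\label{sec:master}

Throughout this section $\lambda,\mu\in\Par_n$ with $\mu\subseteq\lambda$, and
the flags $\vr,\vs$ are fixed.

\begin{defn}\label{def:svrpp}
A \emph{set-valued reverse plane partition} \cite{GKL} places a nonempty finite
set $T(i,c)$ of positive integers, called letters, in each cell of $\lm$, so
that
\[
\max T(i,c)\le\min T(i,c+1),\qquad \max T(i,c)\le\min T(i+1,c)
\]
whenever the cells exist. Let $\SVRPP^{\vr,\vs}(\lm)$ be the set of those whose
letters in row $i$ lie in $[r_i,s_i]$ for all $i$. For a letter $l$ in the cell
$(i,c)$ put
\[
\pi_l=\begin{cases}b_{i-1}&\text{if }l\in T(i-1,c),\\
u_l&\text{otherwise,}\end{cases}
\qquad
\kappa_l=\begin{cases}a_c&\text{if }l\in T(i,c+1),\\
v_l&\text{otherwise,}\end{cases}
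\]
where cells outside $\lm$ count as empty. The weights of a cell and of $T$ are
\[
\omega_{i,c}(T)=(p_c-q_i)^{|T(i,c)|-1}\prod_{l\in T(i,c)}
\frac{\pi_l-\kappa_l}{(1-p_c\pi_l)(1-q_i\kappa_l)},\qquad
\omega(T)=\prod_{(i,c)\in\lm}\omega_{i,c}(T).
\]
See Figure~\ref{fig:ex}.
\end{defn}

\begin{figure}[ht]
\ytableausetup{mathmode,boxsize=2.3em}
\begin{ytableau}
\none & 1,2\\
1,2 & 2,3
\end{ytableau}
\caption{A set-valued reverse plane partition of shape $(2,2)/(1)$. The letter
$2$ has $(\pi_2,\kappa_2)=(u_2,v_2)$ in the cell $(1,2)$, $(b_1,v_2)$ in the
cell $(2,2)$, and $(u_2,a_1)$ in the cell $(2,1)$.}
\label{fig:ex}
\end{figure}

The determinant is built from the rational functions
\begin{gather*}
F_{i,c}=\prod_{d=1}^{c}\frac{w-a_{d-1}}{1-p_dw}
\prod_{d=1}^{i-1}\frac{1-q_dw}{w-b_d},\qquad
K^c_{ij}=\frac{F_{i,c}}{(w-a_{\mu_j})(1-q_jw)F_{j,\mu_j}},\\
L_{r,s}=\prod_{l=r}^{s}\frac{w-v_l}{w-u_l},
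\end{gather*}
and its rows are normalized by the following units of $R$:
\[
N_i(c,l)=\frac{\prod_{d=\mu_i}^{c-1}(1-q_ia_d)}{1-q_ia_{\mu_i}}
\prod_{d=r_i}^{l}\frac{1-q_iv_d}{1-q_iu_d}.
\]

\begin{thm}\label{thm:master}
If \eqref{eq:flag} holds, then
\begin{equation}\label{eq:master}
\sum_{T\in\SVRPP^{\vr,\vs}(\lm)}\omega(T)=
\det\left(\frac{\Res\bigl(K^{\lambda_i}_{ij}L_{r_j,s_i}\bigr)}
{N_i(\lambda_i,s_i)}\right)_{i,j=1}^n.
\end{equation}
If all $u_d$, $a_d$, and $b_d$ are set to $0$, then \eqref{eq:weak} suffices.
\end{thm}

To put the entries in plethystic form, write $a_{[k]}=a_1+\dots+a_k$, and
similarly for $b$, $p$, and $q$. Let
\begin{align*}
Y&=\sum_{l=r_j}^{s_i}(u_l-v_l)-a_{[\lambda_i-1]}+a_{[\mu_j]}+b_{[i-1]}-b_{[j-1]},\\
Z&=p_{[\lambda_i]}-p_{[\mu_j]}-q_{[i-1]}+q_{[j]}.
\end{align*}
Extracting $w$ from every factor $w-z$ turns $K^{\lambda_i}_{ij}L_{r_j,s_i}$
into $w^{m_{ij}-1}\sum_kh_k[Y]w^{-k}\sum_kh_k[Z]w^k$. Hence
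\begin{equation}\label{eq:pleth}
\Res\bigl(K^{\lambda_i}_{ij}L_{r_j,s_i}\bigr)=h_{m_{ij}}[Y\ominus Z].
\end{equation}
By \eqref{eq:he} and \eqref{eq:pleth}, the four substitutions in the table of
Section~\ref{sec:intro} turn the right side of \eqref{eq:master} into the right
sides of \eqref{eq:Grow}--\eqref{eq:gcol}. The product
$\prod_iN_i(\lambda_i,s_i)^{-1}$ becomes $C$, $D$, $1$, and $1$, respectively.

\begin{remark}
With $u_l=x_l$, $v_l=a_c=p_c=0$, $b_i=t_i$, and $q_i=-z_i$, the weight
$\omega(T)$ is the one defining the hybrid Grothendieck polynomial
$G_\lm(\vx;\bm t;\bm z)$ of \cite{GKL}. Thus \eqref{eq:master} also gives a
Jacobi--Trudi-like formula for these polynomials.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:master}: the rows of the matrix}

We begin with the residues that vanish.

\begin{lem}\label{lem:zero}
\leavevmode
\begin{enumerate}
\item[(a)] If $j<i$ and $c\le\mu_j$, then $\Res(K^c_{ij}\Phi)=0$ for every
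$\Phi$ of degree at most $0$ with no outer factor in its denominator.
\item[(b)] If $j\ge i$ and $c>\mu_j$, then $\Res K^c_{ij}=0$.
\end{enumerate}
\end{lem}

\begin{proof}
In these two cases $K^c_{ij}$ equals, respectively,
\begin{equation}\label{eq:Kexp}
\frac{\prod_{c<d\le\mu_j}(1-p_dw)\prod_{j<d<i}(1-q_dw)}
{\prod_{c\le d\le\mu_j}(w-a_d)\prod_{j\le d<i}(w-b_d)},\qquad
\frac{\prod_{\mu_j<d<c}(w-a_d)\prod_{i\le d<j}(w-b_d)}
{\prod_{\mu_j<d\le c}(1-p_dw)\prod_{i\le d\le j}(1-q_dw)}.
\end{equation}
The first has degree $-2$, so (R2) applies. For the second use (R1).
\end{proof}

Cut $\{1,\dots,n\}$ into intervals, called \emph{blocks}, by separating $i$
from $i+1$ whenever $\mu_i\ge\lambda_{i+1}$. If $j$ lies in an earlier block
than $i$, then $\lambda_i\le\mu_j$, so the $(i,j)$-entry in \eqref{eq:master}
vanishes by Lemma~\ref{lem:zero}(a). The determinant is therefore a product
over the blocks. So is the left side of \eqref{eq:master}, since different
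blocks share no column of $\lm$. An empty row is a block by itself, and its
diagonal entry is $1$ by (R3). We may thus work with one block $J$ of nonempty
rows, in which the inequalities on the flags hold for all $i,i+1\in J$.

For $i\in J$, $c>\mu_i$, and a polynomial $\varphi(w)$ of degree at most $1$,
define vectors in $R^J$ by
\begin{align*}
V_{i,c}(l)&=\frac1{N_i(c,l)}
\Bigl(\Res\bigl(K^c_{ij}L_{r_j,l}\bigr)\Bigr)_{j\in J},\\
\langle\varphi\rangle_{i,c,l}&=\frac{1-q_iv_l}{N_i(c,l)}
\Bigl(\chi(r_j\le l)\Res\Bigl(K^c_{ij}L_{r_j,l}\frac{\varphi}{w-v_l}\Bigr)
\Bigr)_{j\in J}.
\end{align*}
Row $i$ of the block is $V_{i,\lambda_i}(s_i)$. The second vector depends
linearly on $\varphi$, and we need three instances of it:
\begin{gather*}
E_{i,c}(l,z)=\Bigl\langle\frac{w-z}{1-q_iz}\Bigr\rangle_{i,c,l},\\
P_{i,c}(l)=\langle1-p_cw\rangle_{i,c,l},\qquad
Q_{i,c}(l)=\langle1-q_iw\rangle_{i,c,l}.
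\end{gather*}
In the expansion, $P_{i,c}(l)$ will record that the smallest letter of the cell
$(i,c)$ is $l$, and $Q_{i,c}(l)$ that its largest letter is $l$.

\begin{lem}\label{lem:vec}
Let $(i,c)\in\lm$ with $i\in J$, and let $k$ be the top row of column $c$.
\begin{enumerate}
\item The coordinates $j<k$ of $V_{i,c}(l)$ and
$\langle\varphi\rangle_{i,c,l}$ are zero.
\item If $l\ge r_j$ for all $k\le j\le i$, then $E_{i,c}(l,v_l)=V_{i,c}(l)$ and
$E_{i,c}(l,u_l)=V_{i,c}(l-1)$.
\item We have $E_{i,c}(l,a_c)=P_{i,c+1}(l)$. If $i>k$, then
$E_{i,c}(l,b_{i-1})$ is a unit multiple of $Q_{i-1,c}(l)$.
\item If $l\ge r_i$, then $P_{i,\mu_i+1}(l)$ has coordinate $1$ at $j=i$ and
$0$ at all $j<i$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $j<k$ we have $c\le\mu_j$, so Lemma~\ref{lem:zero}(a) applies.

(2) In the coordinates with $r_j\le l$ this is the definition, since
\[
\frac{1-q_iv_l}{N_i(c,l)}=\frac{1-q_iu_l}{N_i(c,l-1)}.
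\]
If $r_j>l$, then $j<k$ or $j>i$, and $L_{r_j,l}=L_{r_j,l-1}=1$. Both sides are
then zero by Lemma~\ref{lem:zero}.

(3) Use $N_i(c+1,l)=(1-q_ia_c)N_i(c,l)$ and the relations
\[
(w-a_c)K^c_{ij}=(1-p_{c+1}w)K^{c+1}_{ij},\qquad
(w-b_{i-1})K^c_{ij}=(1-q_{i-1}w)K^c_{i-1,j}.
\]

(4) We have $(1-p_{\mu_i+1}w)K^{\mu_i+1}_{ij}=(w-a_{\mu_i})K^{\mu_i}_{ij}$. For
$j<i$ apply Lemma~\ref{lem:zero}(a). For $j=i$ this function is $1/(1-q_iw)$,
and (R3) shows that the residue in $P_{i,\mu_i+1}(l)$ is
$N_i(\mu_i+1,l)/(1-q_iv_l)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:master}: filling a column}

The expansion rests on the identity
\begin{equation}\label{eq:key}
\begin{aligned}
\frac{w-\kappa}{1-q\kappa}-\frac{w-\pi}{1-q\pi}
&=\frac{\pi-\kappa}{(1-q\pi)(1-q\kappa)}\,(1-qw)\\
&=\frac{\pi-\kappa}{(1-p\pi)(1-q\kappa)}
\left((1-pw)+(p-q)\frac{w-\pi}{1-q\pi}\right),
\end{aligned}
\end{equation}
which is checked by clearing denominators. We manipulate groups of consecutive
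rows of a determinant as products in the exterior algebra of $R^J$.

\begin{prop}\label{prop:col}
Assume \eqref{eq:flag}. Let column $c$ of $\lm$ occupy the rows $k,\dots,k'$ of
$J$. Let $T$ be a set-valued reverse plane partition, obeying the flags, on the
cells of the block to the right of column $c$. For $k\le i\le k'$ put
\[
(\sigma_i,I_i)=\begin{cases}
\bigl(s_i,\ V_{i,c}(s_i)\bigr)&\text{if }c=\lambda_i,\\
\bigl(\min T(i,c+1),\ P_{i,c+1}(\min T(i,c+1))\bigr)&\text{if }c<\lambda_i.
\end{cases}
\]
Then
\[
I_k\wedge\dots\wedge I_{k'}=\sum_{\widehat T}\ \bigwedge_{i=k}^{k'}
\omega_{i,c}(\widehat T)\,P_{i,c}\bigl(\min\widehat T(i,c)\bigr),
\]
where $\widehat T$ runs over the extensions of $T$ to column $c$ that obey the
flags.
\end{prop}

\begin{proof}
We choose the largest letters of the cells from top to bottom, and then the
remaining letters from bottom to top.

Fix a row $i$ of the column and integers $m_k\le\dots\le m_{i-1}$ with
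$r_j\le m_j\le\sigma_j$, and put $m_{k-1}=0$. For vectors $W,W'$ write
$W\equiv W'$ if
\[
Q_{k,c}(m_k)\wedge\dots\wedge Q_{i-1,c}(m_{i-1})\wedge(W-W')=0.
\]
We omit the subscripts $i,c$ from $V,E,P,Q$. Condition \eqref{eq:flag} is
needed only for the following two facts.
\begin{itemize}
\item[(F1)] $m_{i-1}\le\sigma_i$.
\item[(F2)] If $m_{i-1}<r_i$, then $V(l)\equiv0$ for all $l<r_i$.
\end{itemize}
For (F1), we may assume $i>k$. Then $m_{i-1}\le\sigma_{i-1}\le\sigma_i$, by the
monotonicity of $T$ if $c<\lambda_i$ and by $s_{i-1}\le s_i$ if $c=\lambda_i$.
For (F2), note that $r_j\ge r_i$ for $j\ge i$. The coordinates $j\ge i$
therefore vanish in $Q_{k,c}(m_k),\dots,Q_{i-1,c}(m_{i-1})$ by definition, and
in $V(l)$ by Lemma~\ref{lem:zero}(b). By Lemma~\ref{lem:vec}(1), these $i-k+1$
vectors are supported on the $i-k$ coordinates $k,\dots,i-1$, so their exterior
product is zero.

\smallskip
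\textbf{Step 1: the largest letters.}
The letters available for the cell $(i,c)$ are those in $[t,\sigma_i]$, where
$t=\max(r_i,m_{i-1})$. For such $l$, the quantities $\pi_l$ and $\kappa_l$ of
Definition~\ref{def:svrpp} are already determined: $\pi_l=u_l$ except that
$\pi_l=b_{i-1}$ if $l=m_{i-1}$, and $\kappa_l=v_l$ except that $\kappa_l=a_c$
if $l=\sigma_i$ and $c<\lambda_i$. Put
\[
\Delta_i(l)=E(l,\kappa_l)-E(l,\pi_l).
\]
We claim that
\begin{equation}\label{eq:tel}
I_i\equiv\sum_{l=t}^{\sigma_i}\Delta_i(l),\qquad
E(m,\pi_m)\equiv\sum_{l=t}^{m-1}\Delta_i(l)\quad(t\le m\le\sigma_i).
\end{equation}
If $\sigma_i<t$, then (F1) gives $m_{i-1}\le\sigma_i<r_i$. As $T$ obeys the
flags, we must have $c=\lambda_i$, and $I_i=V(\sigma_i)\equiv0$ by (F2).

Suppose $\sigma_i\ge t$. Since $t\ge r_j$ for all $k\le j\le i$,
Lemma~\ref{lem:vec}(2) and~(3) give
\[
I_i=E(\sigma_i,\kappa_{\sigma_i}),\qquad
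E(l,\pi_l)=V(l-1)=E(l-1,\kappa_{l-1})\quad(t<l\le\sigma_i).
\]
So the sums in \eqref{eq:tel} telescope, and it remains to see that
$E(t,\pi_t)\equiv0$. If $t=m_{i-1}$, this vector is a multiple of
$Q_{i-1,c}(m_{i-1})$ by Lemma~\ref{lem:vec}(3). Otherwise $t=r_i>m_{i-1}$, and
the vector is $V(r_i-1)$, to which (F2) applies. This proves \eqref{eq:tel}.

By the first line of \eqref{eq:key}, $\Delta_i(l)$ is a multiple of $Q(l)$. We
can therefore apply \eqref{eq:tel} for $i=k,\dots,k'$ in turn, and obtain
\begin{equation}\label{eq:pass1}
I_k\wedge\dots\wedge I_{k'}=
\sum_{\substack{m_k\le\dots\le m_{k'}\\ r_i\le m_i\le\sigma_i}}
\Delta_k(m_k)\wedge\dots\wedge\Delta_{k'}(m_{k'}),
\end{equation}
where $\Delta_i$ is formed using $m_{i-1}$.

\smallskip
\textbf{Step 2: the remaining letters.}
Write $\theta_l=(\pi_l-\kappa_l)/((1-p_c\pi_l)(1-q_i\kappa_l))$. The second
line of \eqref{eq:key}, together with \eqref{eq:tel}, gives
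\[
\Delta_i(m)\equiv\theta_m\Bigl(P(m)+(p_c-q_i)\sum_{l=t}^{m-1}\Delta_i(l)\Bigr).
\]
Iterating, we find
\[
\Delta_i(m)\equiv\sum_{\substack{S\subseteq[t,m]\\ \max S=m}}
(p_c-q_i)^{|S|-1}\Bigl(\prod_{l\in S}\theta_l\Bigr)P(\min S).
\]
The sets $S$ are the possible contents of the cell $(i,c)$ with largest letter
$m$, and each coefficient is the weight of the cell. Substitute this into
\eqref{eq:pass1} for $i=k',k'-1,\dots,k$. When factor $i$ is replaced, the
factors before it are still multiples of
$Q_{k,c}(m_k),\dots,Q_{i-1,c}(m_{i-1})$, so the product is unchanged. The
result is the asserted formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:master}]
Assume \eqref{eq:flag}, and apply Proposition~\ref{prop:col} to the columns of
the block from right to left. This writes the determinant of the block as a sum
over its fillings $T$. The term of $T$ is $\omega(T)$ times the determinant
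with rows $P_{i,\mu_i+1}(\min T(i,\mu_i+1))$, $i\in J$. The latter matrix is
unitriangular by Lemma~\ref{lem:vec}(4), which proves \eqref{eq:master}.

Now let $u_d=a_d=b_d=0$ and assume only \eqref{eq:weak}. We recheck the two
facts in the proof of Proposition~\ref{prop:col}.

For (F2), let $k\le i'\le i\le j$ and $l<r_i$, and put
$\delta=\mu_i-\mu_j+j-i\ge0$. By \eqref{eq:weak} we have $r_i-r_j\le\delta$, so
the denominator of $L_{r_j,l}$ divides $w^\delta$. By the second expression in
\eqref{eq:Kexp}, the numerator of $K^c_{i'j}$ is $w^{c-1-\mu_j+j-i'}$, which is
divisible by $w^\delta$. Hence $\Res(K^c_{i'j}L_{r_j,l})=0$ by (R1). Thus the
coordinates $j\ge i$ of $V(l)$ vanish. So do those of $Q_{i'-1,c}(m_{i'-1})$
for $k<i'\le i$, since by Lemma~\ref{lem:vec}(3) they are multiples of these
residues with $l=m_{i'-1}-1$. Now (F2) follows as before.

For (F1), only the case $i>k$ and $c=\lambda_i$ used the flags. A letter $l$
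shared with the right neighbor now has $\pi_l=\kappa_l=0$, so both its weight
and the corresponding vector $\Delta$ vanish. We may therefore discard all
terms in which some row fails to increase strictly. In the remaining terms,
\[
m_{i-1}\le s_{i-1}-(\lambda_{i-1}-\lambda_i)\le s_i+1.
\]
So (F1) can fail only when $m_{i-1}=s_i+1$. The first sum in \eqref{eq:tel} is
then empty, and we need $I_i=V(s_i)\equiv0$. If $m_{i-1}<r_i$, this is (F2).
Otherwise Lemma~\ref{lem:vec}(2) gives $V(s_i)=E(m_{i-1},0)$, which is a
multiple of $Q_{i-1,c}(m_{i-1})$ by Lemma~\ref{lem:vec}(3). The rest of the
proof is unchanged.
\end{proof}

\section{Flagged Grothendieck polynomials}\label{sec:G}

We have seen that the right side of \eqref{eq:master} specializes to the
determinants in Theorem~\ref{thm:main}. In this section and the next we
identify the left side.

\begin{defn}[\cite{HJKSS2}]
In a \emph{marked multiset-valued tableau} $T$ of shape $\lm$, each cell holds
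a nonempty finite multiset of positive integers. The first copy of any value
other than the smallest one in its cell may carry a mark. The maximum of a cell
is at most the minimum of its right neighbor and less than the minimum of its
lower neighbor. A cell $(i,c)$ with $y$ unmarked and $z$ marked elements has
weight $\alpha_c^{y-1}(-\beta_i)^z\prod_lx_l$, the product running over its
elements with multiplicity, and $\wt(T)$ is the product of the cell weights.
These tableaux form the set $\MMSVT(\lm)$.

We write $G^{\row(\vr,\vs)}_\lm$ for the sum of $\wt(T)$ over those $T$ whose
entries in row $i$ lie in $[r_i,s_i]$ for all $i$. The sum
$G^{\col(\vr,\vs)}_\lm$ has the bounds imposed on the columns instead.
\end{defn}

\begin{proof}[Proof of \eqref{eq:Grow} and \eqref{eq:Gcol}]
Summing over multiplicities and marks, the marked multisets with underlying set
$S$ in the cell $(i,c)$ have total weight
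\begin{equation}\label{eq:cell}
(\alpha_c-\beta_i)^{|S|-1}\prod_{l\in S}\frac{x_l}{1-\alpha_cx_l}.
\end{equation}
Under the first substitution in the table, $\omega_{i,c}(T)$ is zero if the
cell shares a letter with its upper neighbor, and is \eqref{eq:cell} with
$S=T(i,c)$ otherwise. Hence the left side of \eqref{eq:master} becomes
$G^{\row(\vr,\vs)}_\lm$.

Under the second substitution, $\omega_{i,c}(T)$ is zero if the cell shares a
letter with its right neighbor, and otherwise equals
\[
(\alpha_i-\beta_c)^{|T(i,c)|-1}\prod_{l\in T(i,c)}\frac{x_l}{1-\alpha_ix_l}.
\]
This is \eqref{eq:cell} for the cell $(c,i)$ of the transpose of $T$. Hence the
left side of \eqref{eq:master} becomes $G^{\col(\vr,\vs)}_\lmc$. As
$u_d=a_d=b_d=0$ here, \eqref{eq:weak} suffices.
\end{proof}

\section{Flagged dual Grothendieck polynomials}\label{sec:g}

\begin{defn}[\cite{HJKSS2}]
A \emph{reverse plane partition} has one positive integer in each cell, with
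rows and columns weakly increasing. In a \emph{marked reverse plane partition}
$T$, an entry equal to its right neighbor may carry a mark. The cell $(i,c)$
has weight $-\alpha_c$ if it is marked. If it is unmarked, its weight is
$\beta_{i-1}$ when its entry equals the one above it, and $x_{T(i,c)}$
otherwise. Again $\wt(T)$ is the product of the cell weights. The set of these
fillings is $\MRPP(\lm)$, and the flagged sums $g^{\row(\vr,\vs)}_\lm$ and
$g^{\col(\vr,\vs)}_\lm$ are defined as in Section~\ref{sec:G}.
\end{defn}

When all $p_d$ and $q_d$ vanish, only ordinary reverse plane partitions
contribute to \eqref{eq:master}, and a cell with entry $l$ has weight
$\pi_l-\kappa_l$. This weight has a symmetry, which takes the place of the
bijection between left and right markings in \cite{HJKSS2}. The count in its
proof refines the one in Yeliussizov's formula \cite{Yel} for the dual
canonical polynomials in one variable.

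\begin{lem}\label{lem:transpose}
Let $p_d=q_d=0$ for all $d$. The weight $\omega(T)$ of a reverse plane
partition is unchanged if $T$ is transposed and $(u,v,a,b)$ is replaced by
$(-v,-u,-b,-a)$.
\end{lem}

\begin{proof}
The cells with entry $l$ form a skew shape $\eta$. If a cell of $\eta$ has both
its upper and its right neighbor in $\eta$, then it is the lower left cell of a
$2\times2$ square in $\eta$. Sorting the cells by which of these two neighbors
lie in $\eta$, we see that $\eta$ contributes the following factors:
\begin{itemize}
\item $b_i-a_c$ for each $2\times2$ square in rows $i,i+1$ and columns $c,c+1$;
\item $u_l-a_c$ for each pair of columns $c,c+1$ of $\eta$ that share a row,
coming from the top shared row;
\item $b_i-v_l$ for each pair of rows $i,i+1$ of $\eta$ that share a column,
coming from the rightmost shared column;
\item $u_l-v_l$ for each remaining cell.
\end{itemize}
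Transposition combined with the substitution preserves the factors of the first
kind and exchanges those of the second and third kinds. It therefore preserves
the number of factors of the fourth kind, and it fixes their value.
\end{proof}

\begin{proof}[Proof of \eqref{eq:grow} and \eqref{eq:gcol}]
Fix a reverse plane partition $T$ and sum $\wt$ over its markings. The cell
$(i,c)$ with entry $l$ contributes $\beta_{i-1}$ or $x_l$, according as the
entry above it is $l$ or not, minus $\alpha_c$ if the entry to its right is
$l$. This is $\pi_l-\kappa_l$ under the third substitution in the table, so
\eqref{eq:master} gives \eqref{eq:grow}. By Lemma~\ref{lem:transpose}, the same
sum over markings is the weight of the transpose of $T$ under the fourth
substitution. Transposition takes column-flagged fillings of $\lmc$ to
row-flagged fillings of $\lm$, so \eqref{eq:master} also gives \eqref{eq:gcol}.
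\end{proof}

\begin{remark}
In \cite[Theorem~4.5]{HJKSS2} the formulas \eqref{eq:grow} and \eqref{eq:gcol}
are also stated for $\mu\not\subseteq\lambda$, with left sides $0$. If
$\mu_k>\lambda_k$, then $m_{ij}<0$ for all $j\le k\le i$, so both determinants
are indeed $0$.
\end{remark}

\section{The bialternant formulas}\label{sec:bialt}

It remains to pass from Theorem~\ref{thm:main} to \eqref{eq:defG} and
\eqref{eq:defg}. We use the classical evaluation
\cite[Chapter~I, Section~3]{Mac}
\begin{equation}\label{eq:vand}
\det\Bigl([w^{i-1}]\prod_{l\ne j}(w-x_l)\Bigr)_{i,j=1}^n=\prod_{i<j}(x_i-x_j),
\end{equation}
where $l$ runs over $\{1,\dots,n\}\setminus\{j\}$ and $[w^{i-1}]$ extracts the
coefficient of $w^{i-1}$.

\begin{proof}[Proof of Theorem~\ref{thm:comb}]
Take $n$ with $\lambda\in\Par_n$, and let $\mu=\emptyset$, $r_i=1$, and
$s_i=n$. Make the first or the third substitution in the table. In both cases
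\[
\Res\bigl(K^{\lambda_i}_{ij}L_{1,n}\bigr)=
\Res\frac{\Gamma_if_j}{\prod_{l=1}^n(w-x_l)},
\]
where
\[
\Gamma_i=\frac{w^{n-1}F_{i,\lambda_i}}{\prod_{d=1}^n(1-q_dw)},\qquad
f_j=\prod_{d=1}^{j-1}(w-b_d)\prod_{d=j+1}^n(1-q_dw).
\]
Since either all $b_d$ or all $q_d$ vanish, the coefficient matrix of
$f_1,\dots,f_n$ in the basis $1,w,\dots,w^{n-1}$ is unitriangular. The residue
is linear in $f_j$. By \eqref{eq:vand}, replacing each $f_j$ by
$\prod_{l\ne j}(w-x_l)$ thus multiplies the determinant by
$\prod_{i<j}(x_i-x_j)$, and so
\begin{equation}\label{eq:bialt}
\det\Bigl(\Res\bigl(K^{\lambda_i}_{ij}L_{1,n}\bigr)\Bigr)_{i,j=1}^n
=\frac{\det\bigl(\Res(\Gamma_i/(w-x_j))\bigr)_{i,j=1}^n}{\prod_{i<j}(x_i-x_j)}.
\end{equation}
Under the first substitution $\Gamma_i$ is a power series in $w$, so
\[
\Res\frac{\Gamma_i}{w-x_j}=\Gamma_i(x_j)=
\frac{x_j^{\lambda_i+n-i}\prod_{d=1}^{i-1}(1-\beta_dx_j)}
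{\prod_{d=1}^{\lambda_i}(1-\alpha_dx_j)\prod_{d=1}^n(1-\beta_dx_j)}.
\]
Hence $C$ times \eqref{eq:bialt} is \eqref{eq:defG}. Under the third
substitution the residue is $h_{\lambda_i+n-i}[x_j-A_{\lambda_i-1}+B_{i-1}]$,
so \eqref{eq:bialt} is \eqref{eq:defg}. By \eqref{eq:Grow} and \eqref{eq:grow},
$G_\lambda(\vx_n;\va,\vb)$ and $g_\lambda(\vx_n;\va,\vb)$ are therefore the
sums of $\wt(T)$ over the elements of $\MMSVT(\lambda)$ and $\MRPP(\lambda)$,
respectively, with entries at most $n$. Letting $n\to\infty$ finishes the
proof.
\end{proof}

\end{document}
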